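\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Rs}{\mathrm{Re}\,\sigma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\nt}{\tilde n}

\begin{document}
\title{Critical temperature and conductivity gap of Lifshitz holographic superconductors in Ho\v{r}ava-Lifshitz gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the probe holographic superconductor on the Lifshitz black brane of Ho\v{r}ava-Lifshitz gravity. For the scalar mass used by Luo, Kuang and Shu and coupling $0\le\alpha\le1/4$, we prove that the critical temperature in units of the charge density strictly decreases with the exponent $z$ for the operator $O_2$. In two spatial dimensions it strictly increases for $O_1$, whose reported irregularity is an effect of normalization. For general tachyonic mass we then determine the conductivity as $T\to0$. Whichever operator condenses, it is governed by the smaller fall-off exponent $\Delta_-$. The absorption is discrete for $\Delta_->z$, has a sharp threshold for $\Delta_-=z$, and has no hard gap for $\Delta_-<z$. We obtain the leading exponent of the normal component in closed form. In the original AdS$_4$ model the ratio of activation energy to optical gap is $\sqrt3\,\Gamma(1/3)^3/(2^{8/3}\pi^2)\approx0.531$.
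\end{abstract}
\maketitle

\section{Introduction}

Gauge/gravity duality \cite{Maldacena} turns questions about strongly coupled matter into questions about classical fields near a black hole. Its simplest description of superconductivity uses a charged scalar that condenses outside a black brane below a critical temperature $T_c$ \cite{Gubser,HHH}. The condensate suppresses the real part of the conductivity below a frequency $\omega_g$. The normal component $\Rs(\omega\to0)$ was found numerically to behave as $e^{-E_{\rm act}/T}$, with $E_{\rm act}\approx\omega_g/2$ as in BCS theory \cite{HHH}.

Many quantum critical points scale anisotropically, $t\to\lambda^zt$ and $x^i\to\lambda x^i$, and are modelled by Lifshitz spacetimes \cite{KLM}. Ho\v{r}ava-Lifshitz (HL) gravity \cite{Horava} admits such spacetimes and their black branes \cite{GHM,AY}. It also allows a non-relativistic coupling $\alpha$ in the scalar action \cite{LAW}.

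Luo, Kuang and Shu \cite{LKS} built the holographic superconductor that combines these ingredients, and studied it at sample parameter values. They found that $\alpha$ raises $T_c$ and narrows the gap, and that $z$ lowers $T_c$ for the operator $O_2$ and weakens its gap. For $O_1$ they found an irregular dependence on $z$, whose cause they left open.

Other results on the $z$ dependence of $T_c$ are numerical or approximate \cite{Lu,Zhao}, apart from a solvable family with $d=3z$ \cite{NO}. Whether the Lifshitz gap survives at $T=0$ was asked in \cite{SXZ}. The closest results at low temperature concern $z=1$. Horowitz and Roberts \cite{HR1} found numerically that $\omega_g=2E_{\rm act}$ fails for general masses, and that delta functions can appear inside the gap. Siopsis and Therrien \cite{ST} used approximate profiles to estimate $E_{\rm act}/\omega_g\approx3/2\pi\approx0.48$. Choun, Cai and Sin \cite{CCS}, also with approximate profiles, obtained the power with which $\langle O_1\rangle$ diverges and found no optical gap for operator dimensions between $1/2$ and $1$ in AdS$_4$.

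In this paper we treat the full nonlinear probe equations. We prove that $T_c$ is monotonic in $z$ for both operators, in the ranges given in Theorem \ref{thTc}. We control the condensate as $T\to0$, and use this to find the exact low-temperature law of the normal component and a necessary and sufficient condition for a hard gap. In particular, none of the models of \cite{LKS} with $z>1$ has a hard gap or an Arrhenius law.

Section \ref{s2} sets up the equations. Section \ref{s3} treats the critical temperature and the condensate, and section \ref{s4} the conductivity. We conclude in section \ref{s5}.

\section{Holographic setup and equations of motion}\label{s2}

With $u=1/r$ and $D=d+z$, the black brane is
\begin{equation}
ds^2=-\frac{\xi\,dt^2}{u^{2z}}+\frac{du^2}{u^2\xi}+\frac{dx_i^2}{u^2},\qquad \xi=1-\frac{u^D}{u_h^D},\qquad T=\frac{D}{4\pi u_h^z}.
\end{equation}
The probe fields are a Maxwell field and a charged scalar whose spatial gradient term is multiplied by $\kappa=1-2\alpha>0$. We write the scalar mass as $m^2=\kappa M^2$ and assume
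\begin{equation}
d\ge2,\qquad 1\le z\le d,\qquad -D^2/4<M^2<0 .
\end{equation}
The choice in \cite{LKS} is $M^2=-2$. We use the abbreviations
\begin{equation}
\nu=\sqrt{\tfrac{D^2}{4}+M^2},\quad \Delta_\pm=\tfrac D2\pm\nu,\quad \Delta\equiv\Delta_-,\quad a=\frac{\Delta}{D},\quad \delta=\frac{d-z}{2},\quad \beta=\frac{\delta}{\Delta}.
\end{equation}
Note that $\Delta$ always denotes the smaller exponent. The letters $C,c$ denote positive constants independent of the large parameter at hand, and $\simeq$ means that the ratio tends to one.

Setting $A_t=\sqrt\kappa\,\Phi$, the equations of \cite{LKS} become
\begin{equation}\label{eom}
(u^{1-2\delta}\Phi')'=\frac{2\psi^2\Phi}{u^{1+2\delta}\xi},\qquad
(u^{1-D}\xi\psi')'=\Big(\frac{M^2}{u^{1+D}}-\frac{\Phi^2}{u^{1+2\delta}\xi}\Big)\psi .
\end{equation}
At the horizon $\psi$ is regular and $\Phi=0$. The electric flux is $\E=-u^{1-2\delta}\Phi'$. The charge density is $n=\sqrt\kappa\,\nt>0$, where $\nt=\E(0)$. In terms of the coefficient $\rho$ of \cite{LKS}, $n=(d-z)\rho$ for $z<d$ and $n=|\rho|$ for $z=d$.

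Near the boundary $\psi=\psi_1u^{\Delta_-}+\psi_2u^{\Delta_+}+\cdots$, and $\langle O_i\rangle=\sqrt2\psi_i$. For $O_2$ we impose $\psi_1=0$. For $O_1$ we impose $\psi_2=0$ and assume $\nu<z$, equivalently $\beta<1$. This is the normalizability window \cite{AR}; outside it the condensate carries infinite charge. For $M^2=-2$ the window contains all $1\le z\le2$ when $d=2$, but none of the values $z\le2$ tabulated in \cite{LKS} for $d=3$.

It is convenient to divide $\psi$ by the horizon-regular solution at $\Phi=0$,
\begin{equation}\label{G}
\psi=Gw,\qquad G=u^\Delta\,\frac{{}_2F_1(a,a;1;\xi)}{{}_2F_1(a,a;1;1)},\qquad {}_2F_1(a,a;1;1)=\frac{\Gamma(1-2a)}{\Gamma(1-a)^2}.
\end{equation}
The hypergeometric connection formula gives
\begin{equation}\label{ell}
G=u^\Delta-\frac{u^{\Delta_+}}{2\nu\ell_1}+o(u^{\Delta_+}),\qquad
\ell_1=\frac{\Gamma(a)^2\,\Gamma(1-2a)}{D\,\Gamma(2a)\,\Gamma(1-a)^2}\,u_h^{2\nu}.
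\end{equation}
Define $P=u^{1-D}\xi G^2$, $V=u^{-1-2\delta}G^2/\xi$ and $p(u)=\int_0^udv/P$. Then \eqref{eom} reads
\begin{equation}\label{weq}
(Pw')'=-V\Phi^2w,\qquad \E'=-2Vw^2\Phi .
\end{equation}
Uniformly in $u_h$,
\begin{equation}\label{sizes}
c\,u^{2z-2\nu-1}\le\xi V\le u^{2z-2\nu-1},\qquad c\,u^{2\nu}\le p\le Cu^{2\nu}(1+|\ln\xi|).
\end{equation}
With $J=(Pw')(0)$ we have $\psi_1=w(0)$ and $2\nu\psi_2=J-w(0)/\ell_1$. Both boundary conditions therefore take the form $w(0)=\ell J$, where $\ell=0$ for $O_2$ and $\ell=\ell_1$ for $O_1$. Hence
\begin{equation}\label{inteq}
w(u)=\int_0^{u_h}\K(\min(u,v))\,V\Phi^2w\,dv,\qquad \K=\ell+p .
\end{equation}

We consider nodeless solutions, $w>0$. By \eqref{weq}, $w$ increases, while $Pw'$, $\Phi$ and $\E$ are positive and decrease. Let $Q[w]=\int Pw'^2+w(0)^2/\ell$, where the last term is omitted and $w(0)=0$ is imposed if $\ell=0$. The Cauchy-Schwarz inequality gives $w^2\le\K Q[w]$, and a solution has $Q[w]=\int V\Phi^2w^2$. These facts and \eqref{inteq} imply
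\begin{equation}\label{basic}
w\le w(0)+Jp,\qquad \K(u)\int_u^{u_h}V\Phi^2\le1\le\int_0^{u_h}\K V\Phi^2 .
\end{equation}

The normal phase has $\Phi_0=\nt h$ with $h=\int_u^{u_h}v^{2\delta-1}dv$. By scaling, $\min_wQ[w]/\int V\Phi_0^2w^2=\lambda_c^2/(\nt u_h^d)^2$ for a number $\lambda_c$. The normal phase is thus unstable below
\begin{equation}\label{Tc}
T_c=\frac{D}{4\pi}\Big(\frac{n}{\sqrt\kappa\,\lambda_c}\Big)^{z/d}.
\end{equation}

The next lemma ensures that the low-temperature limit is well defined. Its uniqueness part is the argument of Brezis and Oswald \cite{BO}, which Yu \cite{Yu} applied to probe superconductors in AdS.

\begin{lemma}\label{lu}
At given $n$ there is exactly one nodeless solution for $0<T<T_c$, and none for $T\ge T_c$. For $O_2$ at $u_h=\infty$, there is at most one with $w$ bounded and $\Phi$ rapidly decaying.
\end{lemma}

\begin{proof}
A nodeless solution has $\Phi<\Phi_0$, so $Q[w]<\int V\Phi_0^2w^2$ and $T<T_c$. For two solutions with the same $n$, integrating \eqref{weq} by parts gives
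\begin{align*}
\int V(\Phi_1^2-\Phi_2^2)(w_1^2-w_2^2)&=\int P(w_1^2+w_2^2)\Big(\frac{w_1'}{w_1}-\frac{w_2'}{w_2}\Big)^2\\
&=-\int\big[u^{1-2\delta}(\Phi_1'-\Phi_2')^2+V(w_1^2+w_2^2)(\Phi_1-\Phi_2)^2\big].
\end{align*}
The first line uses the scalar equation and the second Gauss's law, and all boundary terms vanish. Both lines must be zero, so the solutions coincide.

For existence, minimize $Q[w]-\Sigma[w]$, where
\[
\Sigma[w]=\min_{\zeta(u_h)=0}\int\big[\tfrac12u^{1-2\delta}\zeta'^2+Vw^2(\Phi_0-\zeta)^2\big].
\]
The inner minimizer is unique and obeys $0\le\zeta\le\Phi_0$. Since $\int\K V\Phi_0^2<\infty$, $\Sigma$ is an infimum of weakly continuous functionals, and $Q-\Sigma$ is weakly lower semicontinuous. The trial function $\zeta=\Phi_0(\max(u,u_0))$ with small $u_0$ gives $\Sigma\le C+Q/2$. A minimizer $w\ge0$ therefore exists, and it solves \eqref{weq} and \eqref{inteq} with $\Phi=\Phi_0-\zeta$. For $T<T_c$ the functional is negative on small multiples of the unstable mode. The minimizer is then nonzero, and it is positive by \eqref{inteq}.
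\end{proof}

\section{Critical temperature and condensation}\label{s3}

\subsection{Critical temperature}

Equation \eqref{eom} does not contain $\alpha$ (compare \cite{Lin}), so \eqref{Tc} gives $T_c\propto(1-2\alpha)^{-z/2d}$ exactly. This accounts for the $\alpha$ dependence in Tables I and II of \cite{LKS}, except that the entry $0.0384$ should read $0.0563$. The dependence on $z$ is as follows.

\begin{theorem}\label{thTc}
(a) For $O_2$ and any fixed $M^2$ and $\alpha$, the ratio of $T_c$ to the chemical potential $\mu$ is strictly decreasing in $z<d$.

(b) For $O_2$, $M^2=-2$ and $\alpha\le1/4$, the ratio $T_c/n^{z/d}$ is strictly decreasing on $1\le z\le d$.

(c) For $O_1$, $M^2=-2$, $d=2$ and $0\le\alpha<1/2$, the ratio $T_c/n^{z/2}$ is strictly increasing on $1\le z\le2$.
\end{theorem}

Part (c) explains the irregularity. The quantity tabulated in \cite{LKS} for $z<d$ is $T_c/\rho^{z/d}=(d-z)^{z/d}\,T_c/n^{z/d}$. It tends to zero as $z\to d$, and then jumps at $z=d$, where $\rho$ is defined differently. Removing this factor turns the values $0.2255$, $0.2246$, $0.6645$ of their Table III into $0.2255$, $0.378$, $0.6645$. Some restriction on $\alpha$ is needed in (b): by \eqref{Tc}, the value at $z=d$ exceeds that at $z=1$ when $\alpha$ is close to $1/2$.

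\begin{proof}
Put $x=(u/u_h)^D=e^{-t}$, $\epsilon=\delta/D$, $S=\sinh(\epsilon t)/\epsilon$ and $\Lambda=\lambda_c^2/D^4$. At $\epsilon=0$ we take $S=t$. For $O_2$,
\begin{equation}\label{ray2}
\Lambda=\min_{\psi(0)=0}\ \frac{\int_0^1\big[(1-x)\psi_x^2+M^2\psi^2/(Dx)^2\big]dx}{\int_0^1S^2\psi^2\,dx/(x(1-x))}.
\end{equation}

(a) As $z$ grows, $M^2/D^2$ increases and $\epsilon$ decreases. So $\Lambda$ increases, and $T_c/\mu=\epsilon/(2\pi\sqrt{\kappa\Lambda})$ decreases.

(b) With $\psi=\sqrt x f$, the numerator of \eqref{ray2} is $\int[x(1-x)f_x^2+(\nu^2/(D^2x)+1/4)f^2]$. Since $S^2\le(1-x)^2/x$, the denominator is at most $\int f^2/x$. Hence $\lambda_c\ge D\nu$.

Fix $z_1$. For $z\ge z_1$, the quantity $\ln(4\pi T_c/n^{z/d})$ is at most $\ln D-\frac zd\ln\big(D^2\sqrt{\kappa\Lambda(z_1)}\big)$, with equality at $z_1$. The derivative of this bound is at most
\[
\frac1d\Big[\frac{d-2z}{D}-\frac12\ln\kappa\lambda_c^2(z_1)\Big].
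\]
Now $\kappa\ge1/2$. For $d=2$ we have $d-2z\le0$ and $\kappa\lambda_c^2\ge9/8$. For $d\ge3$ we have $(d-2z)/D<1$ and $\kappa\lambda_c^2\ge16$. The derivative is negative in both cases.

(c) With $\psi=x^aF$, the Sturm-Liouville quotient \cite{ST} for $O_1$ is
\begin{equation}
\Lambda=\min_F\frac{\int_0^\infty e^{-2at}[(e^t-1)F_t^2+a^2F^2]\,dt}{\int_0^\infty WF^2dt},\qquad W=\frac{e^{-2at}S^2}{1-e^{-t}} .
\end{equation}
Expanding in $e^{-t}$ gives $\int W=\sum_{k\ge0}[4a_k(a_k^2-\epsilon^2)]^{-1}$, with $a_k=a+k/2$. The trial function $F=1$ and termwise differentiation then give
\begin{equation}\label{trial}
\Lambda\int W\le\frac a2,\qquad \lambda_c^2\le2\Delta^4,\qquad \int\partial_\epsilon W\le\frac{2\epsilon}{a^2-\epsilon^2}\int W .
\end{equation}

Let $F>0$ be the minimizer and $j=e^{-2at}(e^t-1)F_t$. The function $j$ vanishes at both ends and obeys $j_t=(a^2e^{-2at}-\Lambda W)F$. Since $e^{2at}W$ increases from $0$ to $\infty$, $j_t$ changes sign once, from positive to negative. Thus $j\ge0$, and $F$ increases to a finite limit $F_\infty$.

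We now differentiate the eigenvalue equation with respect to $a$ and $\epsilon$. Using $a<1/2$ and \eqref{trial},
\begin{align*}
\partial_a\Lambda\int WF^2&=\int e^{-2at}\big[2(e^t-1)FF_t+2aF^2\big]=F(0)^2+\int e^{(1-2a)t}(F^2)_t\ge F_\infty^2,\\
-\partial_\epsilon\Lambda\int WF^2&=\Lambda\int F^2\,\partial_\epsilon W\le\frac{\beta}{1-\beta^2}F_\infty^2 .
\end{align*}
For $d=2$ and $M^2=-2$ we have $D=\Delta+2/\Delta$, $da/dz=-2/(\nu D^2)$ and $d\epsilon/dz=-2/D^2$. The inequality $\Delta+1/\Delta\ge2$ gives $\beta\le1/2$. Also $\nu\Delta_+\le(3\nu^2+D^2/4)/2=(D^2-6)/2$, so
\[
\nu\beta=\tfrac12\delta\,\nu\Delta_+\le\tfrac18(4-D)(D^2-6)\le\tfrac18\big[3+3(z-1)-5(z-1)^2\big]<\tfrac9{20}.
\]
Hence $\nu\beta/(1-\beta^2)<3/5$. Together with $\Lambda\int WF^2\le aF_\infty^2/2$, this yields
\[
\frac{d\ln\Lambda}{dz}\le-\frac{4}{\nu D\Delta}\Big(1-\frac{\nu\beta}{1-\beta^2}\Big)\le-\frac{8}{5\nu D\Delta}\le-\frac{4}{5z}.
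\]
The last step uses $\nu D\Delta/z=(2-\Delta^4/2)/(1+(1-\Delta)^2)\le2$. Finally, by \eqref{Tc}, \eqref{trial} and $\kappa\le1$,
\[
\frac{d}{dz}\ln\frac{T_c}{n^{z/2}}=\frac3D-1-\frac14\ln\kappa\lambda_c^2-\frac z4\frac{d\ln\Lambda}{dz}\ge\Big(\frac3D-1-\ln\Delta\Big)+\frac15-\frac{\ln2}{4}.
\]
The bracket vanishes at $z=1$ and has derivative $1/(2\nu)-3/D^2>0$. Since $\frac14\ln2<\frac15$, the right side is positive.
\end{proof}

\subsection{Condensation at low temperature}

\begin{theorem}\label{thlow}
Let $T\to0$ at fixed $n$.

(a) For $O_2$, $w$ converges uniformly to the unique ground state $w_0$ of Lemma \ref{lu}, which increases to a limit $w_\infty\in(0,\infty)$. The condensate $\langle O_2\rangle$ has a finite nonzero limit.

(b) For $O_1$, $w/\psi_1\to1$ uniformly, and with $\ell_1$ as in \eqref{ell},
\begin{equation}\label{O1}
\Big(\frac{\langle O_1\rangle}{2\Delta}\Big)^{2+2\beta}\simeq\frac{\Gamma(1+\beta)}{8\Delta^3\,\Gamma(1-\beta)}\,\frac{n^2\ell_1}{\kappa}.
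\end{equation}
\end{theorem}

Thus $\langle O_1\rangle\propto T^{-\nu\Delta/[z(\Delta+\delta)]}$. At $z=1$ this proves the exponent obtained in \cite{CCS}. It agrees with the earlier estimate $T^{-\Delta/3}$ for AdS$_4$ \cite{ST} only at $\Delta=1$. The Bessel profile used in the proof goes back to \cite{ST}.

We first show that the condensate screens the electric field.

\begin{lemma}\label{ls}
If $u_h\ge4$ and $w(1)\ge w_*>0$, then $\Phi(u)\le C_N\,\xi\,u^{-N}\Phi(1)$ on $[1,u_h]$ for every $N$. The constant $C_N$ depends on the solution only through $w_*$.
\end{lemma}

\begin{proof}
Monotonicity, \eqref{weq} and \eqref{sizes} give, for $2u\le u_h$,
\begin{equation}\label{two}
c\,u^{2\Delta-2\delta}w(u)^2\Phi(2u)\le\E(u)\le Cu^{-2\delta}\Phi(u/2).
\end{equation}
So $\Phi(4v)\le Cv^{-2\Delta}\Phi(v)$ for $1\le v\le u_h/4$, and iteration gives decay faster than any power. For $u\ge u_h/2$, the factor $\xi$ comes from $\Phi(u)\le C\xi u_h^{2\delta}\E(u_h/2)\le C\xi\,\Phi(u_h/4)$.
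\end{proof}

By \eqref{sizes}, the lemma makes the large-$u$ tails of all the integrals below small, uniformly in $u_h$.

\begin{proof}[Proof of Theorem \ref{thlow}]
(a) Choose units with $\nt=1$, and let $u_h\to\infty$. The middle inequality of \eqref{basic} gives $\Phi\le Cu^{-z}$. Since $\E\le1$, it follows that $\Phi\le C(1+|\ln u|)$ for $u\le1$. By \eqref{two}, $\E\le Cu^{-d}$, so $\E(R)\le1/2$ for some fixed $R$. Gauss's law and $w\le Jp$ then give
\[
\frac12\le2\int_0^RVw^2\Phi\le CJ^2,
\]
so $J\ge c$. Fix $u_0\le1$ such that $\int_0^{u_0}pV\Phi^2\le1/2$ for all large $u_h$. On $(0,u_0]$ we have $Pw'\ge J/2$, and hence $w\ge Jp/2$. In particular $w(1)\ge c$, and Lemma \ref{ls} applies.

For $u\le u_0$, Gauss's law also gives $1\ge c(u)J^2\Phi(u)$. If $J\to\infty$ along a sequence, then $\Phi\to0$ pointwise and $\int pV\Phi^2\to0$. This contradicts \eqref{basic}, so $J\le C$.

By the Arzel\`a-Ascoli theorem, every sequence has a subsequence that converges locally to a solution with $u_h=\infty$. The bounds near $u=0$ preserve $\E(0)=1$, $w(0)=0$ and the limit of $J$. The estimate $w(u_h)-w(u)\le J\int_u^{u_h}p^2V\Phi^2$ shows that the limit is bounded and the convergence uniform. By Lemma \ref{lu} the limit does not depend on the subsequence. Lastly, $\langle O_2\rangle=J/(\sqrt2\nu)$.

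(b) Here $J=\psi_1/\ell$, so $1\le w/\psi_1\le1+p/\ell$. First take units $u_h=1$, in which $\nt\to\infty$. Since $\E(u_h)h\le\Phi\le\E h$, Gauss's law gives $\E(u_h)\ge\nt\exp(-2\int Vw^2h)\ge\nt e^{-C\psi_1^2}$. Then \eqref{basic} gives $1\ge\ell\int V\Phi^2\ge c\,\nt^2e^{-2C\psi_1^2}$. Therefore $\psi_1u_h^\Delta\to\infty$.

Now take units $\psi_1=1$, in which $u_h\to\infty$. Then $w\to1$ on bounded intervals, and Lemma \ref{ls} applies. By \eqref{two}, $\E(2)\le C\Phi(1)$. For $u\le1$ we have $\Phi\le\Phi(1)+\E|\ln u|$, and $V|\ln u|$ is integrable there because $\nu<z$. Gronwall's inequality gives $\nt\le C\Phi(1)$. Compactness and dominated convergence now show that $\Phi/\nt$ tends to the decaying solution of $(u^{1-2\delta}f')'=2\psi_1^2u^{2\Delta-2\delta-1}f$ with unit flux at the boundary:
\[
f=\frac{u^\delta K_\beta(2bu^\Delta)}{\Delta\,\Gamma(1-\beta)\,b^\beta},\qquad b=\frac{\langle O_1\rangle}{2\Delta}.
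\]
Equation \eqref{inteq} at $u=0$ becomes $\ell\nt^2\int_0^\infty u^{2\Delta-2\delta-1}f^2du\to1$. With $\int_0^\infty xK_\beta^2dx=\frac12\Gamma(1+\beta)\Gamma(1-\beta)$, this is \eqref{O1}. In these units $\nt\to0$, so $w(u_h)-1=\int pV\Phi^2w\le C\nt^2\to0$. This proves the uniform convergence.
\end{proof}

\section{Optical conductivity}\label{s4}

A perturbation $A_x=A(u)e^{-i\omega t}$ obeys \cite{LKS}
\begin{equation}\label{Aeq}
(u^{3-D}\xi A')'=u^{1-D}\big(2\kappa\psi^2-\omega^2u^{2z}/\xi\big)A .
\end{equation}
The flux $\mathrm{Im}(u^{3-D}\xi\bar AA')$ is conserved. For the ingoing solution and $\omega>0$,
\begin{equation}\label{Res}
\Rs=\frac{\mathrm{Im}(u^{3-D}\xi\bar AA')}{\omega|A(0)|^2}=u_h^{2-d}\,\frac{|A(u_h)|^2}{|A(0)|^2}.
\end{equation}
Real counterterms do not affect this expression. The convention of \cite{LKS} differs by a constant factor, which plays no role below. We define
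\begin{equation}
\Omega=\sqrt{2\kappa}\,w_\infty\quad(O_2),\qquad \Omega=\sqrt\kappa\,\langle O_1\rangle\quad(O_1).
\end{equation}
By Theorem \ref{thlow}, $\sqrt{2\kappa}\,\psi\simeq\Omega G$ at every fixed $u/u_h>0$, for both operators.

\subsection{The normal component}

\begin{theorem}\label{thdc}
As $T\to0$ at fixed $n$, for either operator,
\begin{equation}\label{dc}
\ln\Rs(\omega\to0)\simeq-\frac{2\,\mathcal C(a)}{D}\,\Omega\Big(\frac{D}{4\pi T}\Big)^{\Delta/z},\qquad
\mathcal C(a)=\frac{\Gamma(1-a)^2\,\Gamma(\frac a2)\,\Gamma(\frac{1-a}2)}{2\,\Gamma(1-2a)\,\Gamma(1-\frac a2)\,\Gamma(\frac{1+a}2)}.
\end{equation}
\end{theorem}

For $O_2$ this is an Arrhenius law if and only if $\Delta=z$. For $O_1$, \eqref{O1} shows that the exponent grows as $T^{-d\Delta/[z(\Delta+\delta)]}$.

When $\Delta=z$, we show below that the optical threshold is $\omega_g=\Omega$. Then $\ln\Rs(0)\simeq-E_{\rm act}/T$ with
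\begin{equation}\label{ratio}
\frac{E_{\rm act}}{\omega_g}=\frac{\mathcal C(z/D)}{2\pi}
\end{equation}
for every $\alpha$ and both operators. For $O_1$ both energies diverge as $T\to0$, and \eqref{ratio} is their limiting ratio. The model of \cite{HHH} has $a=1/3$, so
\begin{equation}
\frac{E_{\rm act}}{\omega_g}=\frac{\sqrt3\,\Gamma(1/3)^3}{2^{8/3}\pi^2}\approx0.531 .
\end{equation}
For AdS$_5$ with $M^2=-3$, $a=1/4$ and the ratio is approximately $0.770$. The numerical tables of \cite{HR1} give $0.52$ for $O_2$ and $0.57$ for $O_1$ in AdS$_4$, and $0.71$ in AdS$_5$. There $\omega_g$ is read off from the curves at nonzero temperature. The value $3/2\pi$ of \cite{ST} results if one sets $\xi=1$ and $G=u$ throughout the barrier.

The proof uses the following form of the WKB barrier estimate.

\begin{lemma}\label{lb}
Let $\xi=1$ or $\xi=1-y^D$, let $0<y_1<1$, and suppose that
\begin{equation}\label{bar}
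(y^{3-D}\xi A')'=\Theta^2y^{1-D}qA\qquad\text{on }(0,y_1].
\end{equation}
Assume that $q$ is real, $|q|\le Cy^{2\Delta}$, and $q$ tends locally uniformly to a continuous $q_0>0$ as $\Theta\to\infty$. Put $I(y_0)=\int_{y_0}^{y_1}\sqrt{q_0/\xi}\,dy/y$.

(i) Every solution obeys $|A(0)|\le(|A(y_1)|+|A'(y_1)|)\,e^{\Theta I(0)+o(\Theta)}$.

(ii) A real solution with $A(y_1)>0$ and $A'(y_1)\le0$ obeys $A(y_0)\ge A(y_1)\,e^{\Theta I(y_0)-o(\Theta)}$ for each fixed $y_0>0$.
\end{lemma}

\begin{proof}
With $d\varrho=y^{D-3}dy/\xi$, the equation is $A_{\varrho\varrho}=\Theta^2k^2A$, where $k^2=y^{4-2D}\xi q$. Divide $[y_0,y_1]$ into finitely many intervals. Across one of $\varrho$-length $L$, the quantity $|A|+|A_\varrho|/\Theta$ grows by at most $Ce^{\Theta L\max k}$. A solution as in (ii) grows towards the boundary by at least $\cosh(\Theta L\min k)$. Refining the partition gives both estimates on $[y_0,y_1]$.

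For $y<y_0$, the norm $N=(1+\Theta y^\Delta)|A|+|yA'|$ obeys $|yN'|\le C(1+\Theta y^\Delta)N$. It therefore grows by at most $\Theta^Ce^{C\Theta y_0^\Delta}$ down to $y=\Theta^{-1/\Delta}$. On the remaining interval put $Y=\Theta^{1/\Delta}y$. Since $D>2$, \eqref{bar} becomes a Volterra equation with kernel $O(Y^{2\Delta-1})$, which gives $|A(0)|\le CN$. Letting $y_0\to0$ proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thdc}]
As $\omega\to0$, \eqref{Res} is evaluated on the static solution that is regular at the horizon. Normalize it by $A(u_h)=1$; it is positive and decreasing. With $y=u/u_h$ and $\Theta=\Omega u_h^\Delta$, it obeys \eqref{bar} with $q_0=G^2/u_h^{2\Delta}$, by Theorem \ref{thlow}.

Picard iteration from the horizon bounds $A$ and $|A'|$ at $y_1=1-\eta$ by $e^{C\Theta\sqrt\eta+o(\Theta)}$. Apply Lemma \ref{lb}, use $A(0)\ge A(y_0)$, and let $y_0,\eta\to0$. In terms of $x=y^D$ the result is
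\[
\frac{\ln A(0)}{\Theta}\to\frac1D\int_0^1x^{a-1}(1-x)^{-1/2}\,\frac{{}_2F_1(a,a;1;1-x)}{{}_2F_1(a,a;1;1)}\,dx
=\frac{\mathrm B(a,\frac12)\;{}_3F_2(a,a,\frac12;1,a+\frac12;1)}{D\;{}_2F_1(a,a;1;1)},
\]
where $\mathrm B$ is the beta function. Dixon's theorem \cite{DLMF} states that, for $a-2b-2c>-2$,
\[
{}_3F_2(a,b,c;1+a-b,1+a-c;1)=\frac{\Gamma(1+\frac a2)\Gamma(1+a-b)\Gamma(1+a-c)\Gamma(1+\frac a2-b-c)}{\Gamma(1+a)\Gamma(1+\frac a2-b)\Gamma(1+\frac a2-c)\Gamma(1+a-b-c)}.
\]
Taking $b=a$ and $c=1/2$ evaluates the limit as $\mathcal C(a)/D$. The factor $u_h^{2-d}$ in \eqref{Res} is $e^{o(\Theta)}$, and \eqref{dc} follows.
\end{proof}

\subsection{The gap at zero temperature}

For $O_1$ we now work in units $\psi_1=1$ and set $w_0=w_\infty=1$.

\begin{theorem}\label{thgap}
As $T\to0$, the measure $\Rs\,d\omega$ on $\omega>0$ converges against continuous functions of compact support. Its limit is as follows.

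(a) If $\Delta>z$, it is a sum of delta functions at frequencies $0<\omega_1<\omega_2<\cdots\to\infty$.

(b) If $\Delta=z$, it has a positive density for $\omega>\omega_g=\Omega$. It vanishes near $\omega=0$, and below $\omega_g$ it contains at most isolated delta functions. For $d=2$, $z=1$, $M^2=-2$ and $\alpha\ge-1/2$ there are none.

(c) If $\Delta<z$, it has a positive density for every $\omega>0$, and as $\omega\to0$,
\begin{equation}\label{soft}
\ln\Rs\simeq-\frac{1}{z-\Delta}\,\mathrm B\Big(\frac{\Delta}{2(z-\Delta)},\frac32\Big)\Big(\frac{\Omega^z}{\omega^\Delta}\Big)^{1/(z-\Delta)}.
\end{equation}
\end{theorem}

For $M^2=-2$ we have $\Delta\le1$, with equality only at $d=2$, $z=1$. Every other model of \cite{LKS} therefore belongs to case (c). For example, at $d=z=2$ the operator $O_2$ has $-\ln\Rs\propto\omega^{1-\sqrt2}$ at $T=0$, and $-\ln\Rs(0)\propto T^{-(1-1/\sqrt2)}$.

The dependence on $\alpha$ is also exact. For $O_2$, scaling gives $w_\infty\propto\nt^{\Delta/d}$, so $\Omega/T_c^{\Delta/z}\propto\sqrt{1-2\alpha}$. This is the narrowing of the gap observed in \cite{LAW,LKS}.

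\begin{proof}
As in \cite{HR2}, we pass to Schr\"odinger form. With $s=\int_0^uv^{z-1}dv/\xi$ and $\chi=u^{1-d/2}A$, equation \eqref{Aeq} becomes $H_T\chi=\omega^2\chi$, where
\[
H_T=-\partial_s^2+U_T,\qquad U_T=u^{d/2-1}\,\partial_s^2u^{1-d/2}+2\kappa\,\xi\,\psi^2u^{-2z}.
\]
The boundary condition $A(0)=0$ selects the regular solution $A\simeq u^{D-2}$. Its Wronskian with the ingoing solution is $(D-2)A(0)$. By Weyl-Titchmarsh theory \cite{KST} and \eqref{Res}, the spectral measure of $H_T$ associated with the regular solution is
\begin{equation}\label{spec}
\frac{2\,\omega^2}{\pi(D-2)^2}\,\Rs\,d\omega .
\end{equation}
By Theorem \ref{thlow}, $U_T$ tends locally uniformly to
\begin{equation}
U_0=\frac{(d-2)(d-2+2z)}{4z^2s^2}+\Omega^2\,\frac{w_0^2}{w_\infty^2}\,u^{2(\Delta-z)},\qquad u^z=zs .
\end{equation}
The regular solution converges as well, because $\psi\le Cu^\Delta$ uniformly. Since $U_0\ge0$, it is in the limit-point case at infinity. For nonreal $\omega^2$ the Weyl discs therefore shrink to a point, and the logarithmic derivative of the decaying solution converges. The Green functions then converge, so $H_T\to H_0$ in the strong resolvent sense. Together with the convergence of the regular solution, this gives the convergence of \eqref{spec} to the spectral measure of $H_0$.

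The operator $H_0$ is nonnegative and has no zero eigenvalue. If $\Delta>z$, then $U_0\to\infty$ and the spectrum is discrete, which proves (a). Otherwise $U_0$ has bounded variation near infinity, and its limit is $\Omega^2$ for $\Delta=z$ and $0$ for $\Delta<z$. For such a potential the spectrum is discrete below the limit and purely absolutely continuous above it, where the solutions have WKB form \cite{Weidmann}. The density is given by the first expression in \eqref{Res}. It is positive, because the ingoing WKB solution carries nonzero flux.

Next we exclude the delta functions in (b) for $d=2$, $z=1$, $M^2=-2$. For $O_1$ the potential is constant, so there are none. For $O_2$ the ground state obeys $w_0''=-\Phi^2w_0$ and $\Phi''=2w_0^2\Phi$, with the first integral $\Phi'^2=2w_0'^2+2\Phi^2w_0^2$. Since $w_0$ increases,
\[
-\Phi\Phi'=\int_u^\infty(\Phi'^2+2w_0^2\Phi^2)\ge4w_0\int_u^\infty\Phi^2w_0=4w_0w_0' .
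\]
Hence $\Phi^2\ge4(w_\infty^2-w_0^2)$. For $\kappa\le2$ this gives $H_0-\Omega^2\ge-\partial_u^2-\Phi^2$. The right side is a nonnegative operator, because it annihilates the positive function $w_0$.

It remains to prove \eqref{soft}. Put $u_t=(\Omega/\omega)^{1/(z-\Delta)}$, $y=u/u_t$ and $\Theta=\Omega u_t^\Delta$. Equation \eqref{Aeq} takes the form \eqref{bar} with $\xi=1$ and
\[
q=y^{2\Delta}\,w_0^2/w_\infty^2-y^{2z}\to q_0=y^{2\Delta}-y^{2z}.
\]
Normalize the ingoing solution to unit flux, and note that all powers of $\omega$ are $e^{o(\Theta)}$. For $y\ge1+\eta$, the function $1-U_0/\omega^2$ is bounded away from zero and has bounded variation, uniformly for small $\omega$. By Gronwall's inequality, $|\chi|^2+|\chi_s|^2/(\omega^2-U_0)$ changes there only by a bounded factor. Crossing to $y_1=1-\eta$ gives $|A|+|A'|\le e^{C\Theta\eta+o(\Theta)}$ at $y_1$. Lemma \ref{lb}(i) then bounds $|A(0)|$ from above.

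For the lower bound, choose the phase so that $A'(y_1)$ is imaginary. Flux conservation gives $|\mathrm{Re}\,A(y_1)|\ge e^{-C\Theta\eta-o(\Theta)}$, and we may take $\mathrm{Re}\,A(y_1)>0$. Lemma \ref{lb}(ii) applies to $\mathrm{Re}\,A$. For small $\omega$ we have $q\ge0$ on $1\le u\le y_1u_t$, so $\mathrm{Re}\,A$ keeps growing down to $u=1$. On $u\le1$, the solution of \eqref{Aeq} with $\psi=0$ and data $(1,0)$ at $u=1$ is $1+O(\omega^2)$. By Sturm comparison, $\mathrm{Re}\,A$ loses at most a factor of two there. Letting $y_0,\eta\to0$, we obtain
\[
\ln\Rs\simeq-2\Theta\int_0^1\sqrt{y^{2\Delta}-y^{2z}}\;\frac{dy}{y},
\]
which is \eqref{soft}.
\end{proof}

\section{Conclusion and Discussion}\label{s5}

We have derived the dependence of the probe Lifshitz superconductor in HL gravity on $z$ and $\alpha$. In the ranges of Theorem \ref{thTc}, the exponent $z$ lowers $T_c$ for $O_2$ and raises it for $O_1$, once $T_c$ is measured in units of the charge density. At low temperature, the conductivity is controlled by the comparison of $\Delta_-$ with $z$. A hard gap exists exactly when $\Delta_-\ge z$. On the line $\Delta_-=z$ the activation energy and the optical threshold have the fixed ratio \eqref{ratio}, which in the original AdS$_4$ model is close to the BCS value $1/2$ but differs from it. For $\Delta_-<z$ the gap is replaced by the stretched exponentials \eqref{dc} and \eqref{soft}.

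These results concern homogeneous nodeless solutions, with the probe limit taken before $T\to0$. At finite scalar charge, backreaction changes the far interior, and in AdS it removes the hard gap \cite{HR2}. It would be interesting to find the temperature at which \eqref{dc} gives way to the backreacted behaviour. Theorem \ref{thTc}(c) is proved only for $d=2$, and its extension to the window $\nu<z$ in higher dimensions remains open.

\end{document}
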